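\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Admissible weights for the stochastic heat equation]
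{The admissible weights for the stochastic heat equation on an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights for which the stochastic convolution of the
Dirichlet heat equation satisfies a first order $L_p$-estimate, $p\ge2$, on an
arbitrary open subset of $\bR^d$. The admissible powers of the distance to the
boundary form an open interval. Whenever the corresponding interval for the
Poisson equation is nonempty, the stochastic one has the same left endpoint and
is longer by exactly $p$. On inner uniform domains the characterization becomes
a condition on balls. It yields the exact range of weight parameters on angles,
on cones, and on every bounded Lipschitz domain, as well as an exact criterion
on every simply connected planar domain.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The weighted $L_p$-theory of stochastic parabolic equations with
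Dirichlet boundary condition rests on one inequality: a bound for the solution
divided by the distance to the boundary, or to a part of it. Derivatives can
then be controlled by local arguments. So far this inequality has been proved
for one class of domains at a time. In this article we determine when it holds,
with no assumption on the domain.

Let $\cO\subsetneq\bR^d$, $d\ge2$, be open and let $G$ be its Dirichlet heat
kernel. We study
\begin{equation}\label{eq:SHE}
\mathrm du=(\Delta u+f)\dd t+\sum_k g^k\dd w^k_t\quad\text{on }(0,T]\times\cO,
\end{equation}
with zero initial and boundary values and independent Wiener processes $w^k$,
and in particular the stochastic convolution
\[
w(t,x):=\sum_k\int_0^t\int_\cO G(t-s,x,y)g^k(s,y)\dd y\dd w^k_s .
\]
Let $\rho$ be the distance to a closed set $E\subset\bR^d\setminus\cO$, and
let $\ph>0$ be a weight. The inequality in question is
\begin{equation}\label{eq:S}
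\E\int_0^T\!\!\int_\cO|\rho^{-1}w|^p\ph^p\dd x\dd t
\le N\,\E\int_0^T\!\!\int_\cO|g|_{\ell_2}^p\ph^p\dd x\dd t,
\end{equation}
with $p\ge2$ and $N$ independent of $g$ and $T$. Cioica-Licht, Kim, Lee and
Lindner \cite[Theorem~2.1]{CKLL} proved \eqref{eq:S} on a planar angle of
opening $\kappa_0\in(0,2\pi)$, for $\rho=|x|$ and $\ph^p=|x|^{\theta-2}$, when
\begin{equation}\label{eq:old}
p\Big(1-\frac\pi{\kappa_0}\Big)<\theta<p\Big(1+\frac\pi{\kappa_0}\Big).
\end{equation}

Our main result, Theorem~\ref{thm:main}, states that on every open set
\eqref{eq:S} is equivalent to the fixed time bound
\begin{equation}\label{eq:Hintro}
\nrm{\ph\rho^{-1}e^{t\Delta}f}_{L_p(\cO)}\le Nt^{-1/2}\nrm{\ph f}_{L_p(\cO)},
\qquad t>0,
\end{equation}
and also to a Hardy inequality for $(-\Delta)^{1/2}$. The only hypothesis is a
Muckenhoupt condition on balls that are small compared with $\rho$. When
$\rho$ is the distance $\delta$ to the boundary, this condition is necessary
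for the estimate that includes $\nabla w$. That estimate is therefore
characterized among \emph{all} weights (Theorem~\ref{thm:sob}).

Theorem~\ref{thm:shift} compares \eqref{eq:S} with the Poisson equation. For
$\rho=\delta$ and $\ph^p=\delta^{\Theta-d}$ it says the following. If the set
of $\Theta$ for which
$\nrm{\ph\delta^{-1}\Delta^{-1}f}_{L_p}\le N\nrm{\ph\delta f}_{L_p}$ is
nonempty, then it is an open interval $(\Theta_-,\Theta_+)$, and
\[
\text{\eqref{eq:S} holds if and only if}\quad\Theta_-<\Theta<\Theta_++p.
\]
The full equation \eqref{eq:SHE} obeys its natural estimate exactly on
$(\Theta_-,\Theta_+)$.

These criteria can be evaluated. On the angle, the estimate of \cite{CKLL}
holds if and only if
\begin{equation}\label{eq:new}
p\Big(1-\frac\pi{\kappa_0}\Big)<\theta<p\Big(2+\frac\pi{\kappa_0}\Big).
\end{equation}
On a bounded Lipschitz domain, \eqref{eq:S} with $\rho=\delta$ and
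$\ph^p=\delta^{\Theta-d}$ holds if and only if
\[
d-1+\gamma(p)<\Theta<d-1+2p,
\]
where $\gamma(p)$ is a scaling exponent of harmonic measure. As $\gamma(2)=0$,
the whole range $d-1<\Theta<d+1$ of the $L_2$-theory of \eqref{eq:SHE} on
smooth domains persists on every Lipschitz domain. On simply connected planar
domains we obtain a criterion in terms of the Riemann map. Combined with the
recent proof of Brennan's conjecture \cite{OAI}, it shows that the unweighted
estimate holds on all such domains precisely when $2\le p<4$.

Let us compare this with earlier work. On half spaces and $C^1$-domains the
range for \eqref{eq:SHE} is $d-1<\Theta<d-1+p$, see \cite{KL,Kim04}. On bounded
domains admitting Hardy's inequality, Kim \cite{Kim14} obtained an unspecified
neighbourhood of $\Theta=d+p-2$. The case $\Theta=d$ on Lipschitz domains, for
$p$ in the range of Jerison and Kenig \cite{JK}, was treated in \cite{CKLL13}.
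For the deterministic Poisson and heat equations, Seo \cite{Seo} found
sufficient conditions on general domains by means of superharmonic weights.

The result of \cite{CKLL} was extended to polygons in \cite{CKL}, to mixed
norms in \cite{LV}, and to the mixed weights
$|x|^{\theta-\Theta}\delta^{\Theta-d}$ in \cite{Cio}. Kim, Lee and Seo
\cite{KLS} treated $C^2$-cones and time dependent coefficients. Their ranges,
which reduce to \eqref{eq:old} on an angle, are sharp for the equation with a
drift $f$. Cioica-Licht, Lorist and Werner \cite{CLW} then proved that on
$C^2$-cones and wedges the Dirichlet Laplacian has a bounded
$H^\infty$-calculus in a larger range of mixed weights, some exceptional values
apart, and they pointed out that this extends the stochastic results. The upper
endpoint in \eqref{eq:new} and those in Corollary~\ref{cor:cone} already occur
in their theorem, so we claim no priority for them on smooth cones. The new
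points here are the necessary and sufficient conditions on arbitrary open sets,
the exact comparison with the Poisson equation, and the resulting ranges on
rough domains. We treat only the Laplacian with additive noise.

The proof of the main result uses no information on $G$ beyond positivity,
symmetry, the semigroup law, domination by the Gaussian, and the mean value
inequality. Minkowski's inequality removes time and randomness from
\eqref{eq:S}; Weis \cite{Wei98} used it similarly for positive semigroups. The
main step is to show that a bound at each single scale improves itself to
geometric decay between scales. For this we apply Widman's hole filling
technique \cite{Wid} to the resolvent identity.

Section~\ref{sec:main} contains the characterization of \eqref{eq:S}.
Section~\ref{sec:sob} deals with the gradient and with the solvability of
\eqref{eq:SHE}, and Section~\ref{sec:ex} with particular domains.

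\smallskip
\noindent\textbf{Notation.} A \emph{weight} is a measurable function
$\ph\colon\cO\to(0,\infty)$. We put $\nrm f_{p,\ph}:=\nrm{\ph f}_{L_p(\cO)}$
and call the corresponding space $L_{p,\ph}$. For predictable real,
$\bR^d$-valued or $\ell_2$-valued functions,
$\nrm f_{\bL}^p:=\E\int_0^T\nrm{f(t)}^p_{p,\ph}\dd t$. Functions on $\cO$ are
extended by zero. We write $p'=p/(p-1)$,
$\delta=\dist(\cdot,\bR^d\setminus\cO)$, and
$\Gamma_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Constants $N$ may change from line
to line, and $a\sim b$ means $a/N\le b\le Na$.

\section{Main estimate}\label{sec:main}

\noindent We fix a filtered probability space $(\Omega,\mathcal F,\mathbb P)$
satisfying the usual conditions and carrying the Wiener processes $w^k$, and
set $\Omega_T=\Omega\times(0,T]$. Let $\cO\subsetneq\bR^d$ be nonempty and
open, let $E\subset\bR^d\setminus\cO$ be nonempty and closed, and let
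$\rho=\dist(\cdot,E)$. The kernel $G$ is the transition density of Brownian
motion with generator $\Delta$, killed on leaving $\cO$. It is symmetric,
satisfies $0\le G(t,x,y)\le\Gamma_t(x-y)$, and is the increasing limit of the
kernels of any exhaustion of $\cO$. Let $P_t$ be the operator with kernel
$G(t,\cdot,\cdot)$, and put
\[
R_r:=\int_0^\infty e^{-t/r^2}P_t\dd t,\qquad
J:=\int_0^\infty t^{-1/2}P_t\dd t,\qquad
\cG:=\int_0^\infty P_t\dd t .
\]
Formally these are $(r^{-2}-\Delta)^{-1}$, $\sqrt\pi(-\Delta)^{-1/2}$ and
$(-\Delta)^{-1}$. We let them act on nonnegative functions and allow the value
$+\infty$. Then $J^2=\pi\cG$ and the resolvent identity hold by Tonelli's
theorem. For an operator $A$ with nonnegative kernel set
\[
[A]=[A]_{p,\ph}:=\sup\big\{\nrm{\rho^{-1}Af}_{p,\ph}:\ f\ge0,\
\nrm f_{p,\ph}\le1\big\}.
\]
If $A^*$ has the transposed kernel, then by duality
\begin{equation}\label{eq:dual}
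[A]_{p,\ph}=[A^*]_{p',\rho/\ph}.
\end{equation}

\begin{defn}
Let $1<p<\infty$. We call $\ph$ a \emph{local Muckenhoupt weight} if there are
$c\in(0,1/2]$ and $K$ such that
\begin{equation}\label{eq:loc}
\nrm\ph_{L_p(B\cap\cO)}\nrm{1/\ph}_{L_{p'}(B\cap\cO)}\le K|B|
\quad\text{for }B=B(x,r),\ x\in\cO,\ r\le c\rho(x).
\end{equation}
\end{defn}

Every weight that is comparable to a constant on each of these balls,
uniformly, satisfies \eqref{eq:loc}. The condition is preserved when $\ph$ is
multiplied by $\rho^a$, $a\in\bR$, and when $(p,\ph)$ is replaced by
$(p',1/\ph)$.

\begin{thm}\label{thm:main}
Let $2\le p<\infty$ and let $\ph$ be a local Muckenhoupt weight. The following
are equivalent.
\begin{itemize}
\item[(S)] There is $N$ such that \eqref{eq:S} holds for all $T>0$ and all
predictable $\ell_2$-valued $g$ with $\nrm g_\bL<\infty$.
\item[(H)] $\sup_{t>0}t^{1/2}[P_t]<\infty$, that is, \eqref{eq:Hintro} holds.
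\item[(R)] $\sup_{r>0}r^{-1}[R_r]<\infty$.
\item[(Q)] $[J]<\infty$, that is,
$\nrm{\rho^{-1}(-\Delta)^{-1/2}f}_{p,\ph}\le N\nrm f_{p,\ph}$.
\end{itemize}
Conditions \textup{(H)}, \textup{(R)} and \textup{(Q)} are equivalent for
$1<p<2$ as well.
\end{thm}

The estimate for the Poisson equation with which we compare these conditions is
\begin{equation}\tag{P}
\nrm{\rho^{-1}\cG f}_{p,\ph}\le N\nrm{\rho f}_{p,\ph},\qquad f\ge0 .
\end{equation}

\begin{thm}\label{thm:shift}
Let $1<p<\infty$ and let $\ph$ be a local Muckenhoupt weight.
\begin{itemize}
\item[(i)] The set
$I:=\{a\in\bR:\text{\textup{(H)} holds for }\rho^a\ph\}$ is an open interval,
possibly empty or unbounded.
\item[(ii)] \textup{(P)} holds for $\ph$ if and only if \textup{(H)} holds for
both $\ph$ and $\rho\ph$.
\item[(iii)] \textup{(P)} holds if and only if
$v(t):=\int_0^tP_{t-s}f(s)\dd s$ satisfies
$\nrm{\rho^{-1}v}_\bL\le N\nrm{\rho f}_\bL$ with $N$ independent of $f$ and
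$T$.
\end{itemize}
In particular, if \textup{(P)} holds for some $\rho^a\ph$, then the set of all
such $a$ is an interval $(a_-,a_+)$, and $I=(a_-,a_++1)$.
\end{thm}

\begin{remark}
The implication from (R) to (S) resembles the Weiss conjecture of control
theory. For bounded analytic semigroups, Le Merdy \cite{LeM} showed that this
conjecture amounts to a square function estimate for the generator. Here
neither such an estimate nor the boundedness of the semigroup on $L_{p,\ph}$
is assumed.
\end{remark}

We first isolate the local part of the heat kernel. With $c$ from
\eqref{eq:loc}, put $\kappa=c/4$, $B_x=B(x,\kappa\rho(x))$, and
\[
Mf(x):=\frac1{|B_x|}\int_{B_x}f\dd y,\qquad
L_tf(x):=\int_{B_x}\Gamma_t(x-y)f(y)\dd y,
\]
and let $\bar L_r:=r^{-2}\int_0^\infty e^{-t/r^2}L_t\dd t$.

\begin{lemma}\label{lem:local}
Let $1<p<\infty$ and assume \eqref{eq:loc}. For each $a\in\bR$ the operators
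$M$, $L_t$ and $\bar L_r$ are bounded on $L_{p,\rho^a\ph}$, uniformly in $t$
and $r$. Moreover, for $f\ge0$ and with $N=N(d,\kappa)$,
\begin{align}
P_tf&\le L_tf+N\rho^{-2}M\int_0^tP_sf\dd s,\label{eq:mvP}\\
R_rf&\le r^2\bar L_rf+Nr^2\rho^{-2}MR_rf.\label{eq:mvR}
\end{align}
\end{lemma}

\begin{proof}
We may take $a=0$. Let $A_rf(x)$ be the mean of $f$ over $B(x,r)$ if
$r\le\kappa\rho(x)$, and zero otherwise. Let $A$ be either $A_r$ or $M$, and
denote by $U_x$ the ball used at $x$ (empty if there is none). By H\"older's
inequality and Fubini's theorem,
\[
\nrm{Af}_{p,\ph}^p\le\int_\cO|\ph f|^p(y)\int_{\{x\in\cO:\,y\in U_x\}}
\ph(x)^p\,|U_x|^{-p}\nrm{1/\ph}^p_{L_{p'}(U_x\cap\cO)}\dd x\dd y .
\]
For fixed $y$, all balls $U_x\ni y$ lie in one ball of comparable volume,
centred at $y$ and of radius at most $c\rho(y)$. This ball is $B(y,2r)$ in the
first case and $B(y,4\kappa\rho(y))$ in the second. Hence the inner integral is
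at most $NK^p$. Next, $\Gamma_t=\int|B(0,r)|^{-1}\one_{B(0,r)}\,\nu_t(\mathrm dr)$
with a probability measure $\nu_t$. Thus
$L_t\le M+\int A_r\,\nu_t(\mathrm dr)$, and the first assertion follows.

For $y\in B_x$ we use $G(t,x,y)\le\Gamma_t(x-y)$. Let $y\notin B_x$ and
$r=\kappa\rho(x)/2$. If $\cO$ is smooth and bounded, the function
$(s,z)\mapsto G(s,z,y)$, extended by zero to $s\le0$ and to $z\notin\cO$, is
continuous and subcaloric on $\bR\times B(x,r)$. The parabolic mean value
inequality gives
\[
G(t,x,y)\le N(d)\,r^{-d-2}\int_0^t\int_{B(x,r)}G(s,z,y)\dd z\dd s .
\]
By exhaustion this holds for every open set. Integration against $f(y)$ proves
\eqref{eq:mvP}, and \eqref{eq:mvR} is its Laplace transform.
\end{proof}

Let $\chi_k$ and $\chi_{\le k}$ denote multiplication by the indicators of
$\{2^k\le\rho<2^{k+1}\}$ and $\{\rho<2^{k+1}\}$. The following self-improvement
is the core of the paper.

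\begin{prop}\label{prop:decay}
Let $1<p<\infty$ and assume \eqref{eq:loc} and \textup{(R)}. Then \textup{(H)}
holds, and there are $\eps>0$ and $N$ such that
\begin{equation}\label{eq:decay}
[\chi_iP_t\chi_j]\le N\,2^{-m}\,2^{-\eps|i-m|-\eps|j-m|}
\qquad(i,j,m\in\bZ,\ 4^m\le t\le4^{m+1}).
\end{equation}
\end{prop}

\begin{proof}
Write $\nrm\cdot=\nrm\cdot_{p,\ph}$ and $R^m=R_{2^m}$, so that
$[R^m]\le N2^m$. All functions are nonnegative. By \eqref{eq:dual}, the
hypotheses hold for the pair $(p',\rho/\ph)$ too.

\step1 Let $W_mf:=\sup_{4^m\le t\le4^{m+1}}P_tf$. We show that
\[
b:=\sup_m\sup_{\nrm f\le1}\nrm{W_mf}<\infty.
\]
Averaging $P_t=P_{t-s}P_s$ over $s\in[4^{m-1},4^m]$ gives
\begin{equation}\label{eq:W1}
W_mf\le N4^{-m}R^mW_{m-1}f,
\end{equation}
while \eqref{eq:mvP} gives
\begin{equation}\label{eq:W2}
W_mf\le2^dL_{4^{m+1}}f+N\rho^{-2}MR^mf .
\end{equation}
Let $0<\eta<1$ and $\nrm f\le1$. We use \eqref{eq:W1} where $\rho<\eta2^m$,
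and \eqref{eq:W2} elsewhere. By (R) and Lemma~\ref{lem:local},
\[
\nrm{W_mf}\le\eta2^m\nrm{\rho^{-1}W_mf}+\nrm{\one_{\rho\ge\eta2^m}W_mf}
\le N\eta\,b+N\eta^{-1}.
\]
If $b$ is finite, a small $\eta$ yields $b\le N$.

To justify the absorption, replace $P_t$ by the heat semigroup of
$\cO_n=\{x\in\cO:|x|<n,\ \delta(x)>1/n\}$, keeping $\rho$ and $\ph$. Then (R),
\eqref{eq:W1} and \eqref{eq:W2} hold with the same constants. The new kernel is
at most that of $L_t$ plus $N(n)\one_{\cO_n\times\cO_n}$, uniformly in $t$.
Also $\ph\in L_p(\cO_n)$ and $1/\ph\in L_{p'}(\cO_n)$ by \eqref{eq:loc}. So
$b$ is finite for $\cO_n$, hence bounded independently of $n$, and monotone
convergence proves the claim.

From \eqref{eq:W1} we now get (H), and also
\begin{equation}\label{eq:transfer}
[\chi_iP_t]\le N4^{-m}[\chi_iR^m],\qquad4^m\le t\le4^{m+1}.
\end{equation}

\step2 We record two consequences of \eqref{eq:mvR}. First,
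\begin{equation}\label{eq:high}
[\chi_iR^m]\le N4^m2^{-i}+N4^{m-i}2^m\le N2^m2^{m-i}\qquad\text{for }i\ge m.
\end{equation}
Second, if $k\ge l+2$, then $\chi_k\bar L_r\chi_{\le l}=0$, because $\rho$ is
$1$-Lipschitz. Therefore $[\chi_kR^l\chi_{\le l}]\le N4^{l-k}2^l$. We apply
this to $(p',\rho/\ph)$ and use \eqref{eq:dual}. Together with (R), this gives
\begin{equation}\label{eq:off}
[\chi_{\le l}R^l\chi_k]\le N2^l\min\{1,4^{l-k}\},\qquad k,l\in\bZ .
\end{equation}

\step3 We prove that for some $\eps>0$,
\begin{equation}\label{eq:low}
[\chi_iR^m]\le N2^m2^{-\eps(m-i)}\qquad\text{for }i\le m.
\end{equation}
Fix $m$ and $f$ with $\nrm f\le1$. Put $v=2^{-m}R^mf$ and
$a_k=\nrm{\chi_k\rho^{-1}v}^p$, so that $\sum_ka_k\le N$. For $l\le m$ the
resolvent identity gives $v\le2^{-m}R^lf+4^{-l}R^lv$. Since
$\nrm{\chi_kv}\le2^{k+1}a_k^{1/p}$, we obtain from \eqref{eq:off}
\[
\nrm{\chi_{\le l}\rho^{-1}v}\le N2^{l-m}+N\sum_k2^{-|k-l|}a_k^{1/p}.
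\]
By H\"older's inequality,
\begin{equation}\label{eq:hole}
\sum_{k\le l}a_k\le N2^{l-m}+N\sum_k2^{-|k-l|}a_k,\qquad l\le m .
\end{equation}
For integers $\ell\ge2$ and $n\ge1$ let
$\omega_k=2^{\min\{(m-k)_+,\,n\}/\ell}$, and let
$X=\sum_{k\le m-\ell}\omega_ka_k$. The sum $X$ is finite because $\omega$ is
bounded. Multiply \eqref{eq:hole} by $\omega_l$ and sum over $l\le m$. The left
hand side becomes
\[
\sum_{k\le m}a_k\sum_{l=k}^m\omega_l\ge\frac\ell2X,
\]
since $\omega_l\ge\omega_k/2$ for $k\le l\le k+\ell$. On the right we use
$\omega_l\le2^{|k-l|/2}\omega_k$, together with $\omega_k\le2$ for $k>m-\ell$.
The result is
\[
\frac\ell2X\le N_1+N_1X,
\]
where $N_1$ is independent of $\ell$, $n$, $m$ and $f$. Choose $\ell\ge4N_1$.
Then $X\le1$, and $n\to\infty$ gives $a_k\le N2^{-(m-k)/\ell}$ for all
$k\le m$. This is \eqref{eq:low} with $\eps=1/(p\ell)$.

\step4 By \eqref{eq:transfer}, \eqref{eq:high} and \eqref{eq:low}, we have
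$[\chi_iP_t]\le N2^{-m}2^{-\eps|i-m|}$. The same result for $(p',\rho/\ph)$ and
\eqref{eq:dual} give $[P_t\chi_j]\le N2^{-m}2^{-\eps|j-m|}$, after decreasing
$\eps$ if necessary. The geometric mean of these two bounds is
\eqref{eq:decay}, with $\eps/2$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The deterministic conditions.} Integration in $t$ shows that (H) implies
(R). Since $e^{-t/r^2}\le rt^{-1/2}$, (Q) implies (R). Assume (R). Then (H)
holds by Proposition~\ref{prop:decay}, and summing \eqref{eq:decay} over $m$
gives
\begin{equation}\label{eq:sum}
\int_0^\infty t^{-1/2}[\chi_iP_t\chi_j]\dd t
+\Big(\int_0^\infty[\chi_iP_t\chi_j]^2\dd t\Big)^{1/2}\le N2^{-\eps|i-j|/2}.
\end{equation}
Thus $\nrm{\chi_i\rho^{-1}Jf}_{p,\ph}\le
N\sum_j2^{-\eps|i-j|/2}\nrm{\chi_jf}_{p,\ph}$. Young's inequality in
$\ell_p(\bZ)$ proves (Q).

\smallskip
\emph{\textup{(R)} implies \textup{(S)}.} Put
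\[
Sf(x):=\Big(\int_0^\infty(P_sf(x))^2\dd s\Big)^{1/2},\qquad
\bar g(y):=\big\|\,|g(\cdot,y)|_{\ell_2}\big\|_{L_p(\Omega_T)},
\]
and extend $g$ by zero to negative times. We apply the
Burkholder--Davis--Gundy inequality at each point $(t,x)$, then Minkowski's
inequality in $L_{p/2}(\Omega_T)$, and then in $L_p(\Omega_T)$. This gives
\begin{align*}
\nrm{w(\cdot,x)}^2_{L_p(\Omega_T)}
&\le N\int_0^\infty\Big\|\int_\cO G(s,x,y)|g(\cdot-s,y)|_{\ell_2}\dd y
\Big\|^2_{L_p(\Omega_T)}\dd s\\
&\le N(S\bar g(x))^2 .
\end{align*}
As $p\ge2$, Minkowski's inequality and \eqref{eq:sum} also yield
\[
\nrm{\chi_i\rho^{-1}S\bar g}_{p,\ph}
\le\sum_j\Big(\int_0^\infty[\chi_iP_s\chi_j]^2\dd s\Big)^{1/2}
\nrm{\chi_j\bar g}_{p,\ph}
\le N\sum_j2^{-\eps|i-j|/2}\nrm{\chi_j\bar g}_{p,\ph}.
\]
Hence $\nrm{\rho^{-1}w}_\bL\le N\nrm{\bar g}_{p,\ph}=N\nrm g_\bL$. In
particular $S\bar g<\infty$ almost everywhere, so the integrals defining $w$
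exist for almost all $(t,x)$. A predictable version is chosen as in
\cite[Remark~2.4]{CKLL}.

\smallskip
\emph{\textup{(S)} implies \textup{(R)}.} Take $g=(f,0,0,\dots)$, where
$f\ge0$ is bounded, compactly supported, and independent of $\omega$ and $t$.
Then $w(t,x)$ is centred Gaussian with variance $\int_0^t(P_sf(x))^2\dd s$,
which increases in $t$. Divide \eqref{eq:S} by $T$ and let $T\to\infty$. We
obtain $\nrm{\rho^{-1}Sf}_{p,\ph}\le N\nrm f_{p,\ph}$, and this extends to all
$f\ge0$ by monotone convergence. Finally, $R_rf\le rSf$ by the Cauchy--Schwarz
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
(i) We have
$[\chi_iP_t\chi_j]_{p,\rho^a\ph}\sim2^{a(i-j)}[\chi_iP_t\chi_j]_{p,\ph}$.
Suppose that \eqref{eq:decay} holds for $\rho^{a_0}\ph$. It then holds, with a
smaller exponent, for $\rho^a\ph$ whenever $|a-a_0|<\eps$. If it holds for two
values of $a$, it holds between them, since $2^{a(i-j)}$ is monotone in $a$.
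Summing \eqref{eq:decay} over $i$ and $j$ gives (H). So $I$ is open and convex.

(ii) If (H) holds for $\ph$ and for $\rho\ph$, then so does (Q), and
\[
\pi\nrm{\rho^{-1}\cG f}_{p,\ph}=\nrm{\rho^{-1}JJf}_{p,\ph}
\le N\nrm{Jf}_{p,\ph}\le N\nrm{\rho f}_{p,\ph}.
\]
Conversely, assume (P). Where $\rho<r$ we have $R_rf\le r\rho^{-1}\cG f$. Where
$\rho\ge r$, \eqref{eq:mvR} gives
$R_rf\le r\rho\bar L_rf+Nr\rho^{-1}M\cG f$. By Lemma~\ref{lem:local},
$\nrm{R_rf}_{p,\ph}\le Nr\nrm{\rho f}_{p,\ph}$, which is (R) for $\rho\ph$.
Since $\cG$ is symmetric, (P) also holds for $(p',1/\ph)$. What we have just
proved then gives (R) for $(p',\rho/\ph)$, and hence for $(p,\ph)$ by
\eqref{eq:dual}.

(iii) With $\bar f(y)=\nrm{f(\cdot,y)}_{L_p(\Omega_T)}$, Minkowski's inequality
gives $\nrm{v(\cdot,x)}_{L_p(\Omega_T)}\le\cG\bar f(x)$. For the converse, take
$f\ge0$ independent of $\omega$ and $t$, and let $T\to\infty$.

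The last assertion follows because (P) holds for $\rho^a\ph$ exactly when
$a\in I\cap(I-1)$.
\end{proof}

\section{Weighted Sobolev regularity of the stochastic heat equation}
\label{sec:sob}

\noindent In this section $\rho=\delta$, and nothing is assumed about the
weight. Following \cite{KL,CKLL}, we call a predictable $u$ a \emph{solution}
of \eqref{eq:SHE} if $\nrm{\delta^{-1}u}_\bL+\nrm{\nabla u}_\bL<\infty$ and,
for each $\zeta\in C_0^\infty(\cO)$ and almost all $(\omega,t)$,
\begin{equation}\label{eq:weak}
(u(t),\zeta)=\int_0^t\big[(u,\Delta\zeta)+(f,\zeta)\big]\dd s
+\sum_k\int_0^t(g^k,\zeta)\dd w^k_s .
\end{equation}
Let $v$ be the deterministic convolution from Theorem~\ref{thm:shift}.

\begin{thm}\label{thm:sob}
Let $\cO\subsetneq\bR^d$ be any nonempty open set, let $2\le p<\infty$, and let
$\ph$ be any weight.
\begin{itemize}
\item[(i)] The estimate
\[
\nrm{\delta^{-1}w}_\bL+\nrm{\nabla w}_\bL\le N\nrm g_\bL
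\]
holds with $N$ independent of $g$ and $T$ if and only if $\ph$ is a local
Muckenhoupt weight satisfying \textup{(H)}.
\item[(ii)] The function $u=v+w$ satisfies
\begin{equation}\label{eq:full}
\nrm{\delta^{-1}u}_\bL+\nrm{\nabla u}_\bL
\le N\big(\nrm{\delta f}_\bL+\nrm g_\bL\big)
\end{equation}
with $N$ independent of $f$, $g$ and $T$ if and only if $\ph$ is a local
Muckenhoupt weight satisfying \textup{(P)}. In this case $u$ is the unique
solution of \eqref{eq:SHE} whenever the right hand side of \eqref{eq:full} is
finite.
\end{itemize}
\end{thm}

We use the following known estimate on the whole space. Let $W\in A_p(\bR^d)$,
$p\ge2$, $r>0$, and let $z$ solve
\[
\mathrm dz=(\Delta z-r^{-2}z+F^0+\dv F)\dd t+\sum_k\tilde g^k\dd w^k_t,
\qquad z(0)=0 .
\]
Then, in the norm of $L_p(\Omega_T;L_p(\bR^d,W\mathrm dx))$,
\begin{equation}\label{eq:Rd}
\nrm{\nabla z}\le N\big(r\nrm{F^0}+\nrm F+\nrm{\tilde g}\big),
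\end{equation}
where $N$ depends only on $d$, $p$ and the $A_p$-constant of $W$. Indeed, we
may scale to $r=1$. By the weighted Mihlin theorem \cite{Kur}, $1-\Delta$ has a
bounded $H^\infty$-calculus of angle zero on $L_p(W\mathrm dx)$, and
$\nabla(1-\Delta)^{-1/2}$ and $(1-\Delta)^{-1/2}\dv$ are bounded there. So
\eqref{eq:Rd} follows from deterministic maximal regularity \cite{Wei01} and
stochastic maximal regularity \cite[Theorem~1.1]{NVW}.

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
\step1 \emph{Sufficiency.} By Theorems~\ref{thm:main} and~\ref{thm:shift},
$\nrm{\delta^{-1}u}_\bL$ is bounded as claimed, where $f=0$ in case (i). The
identity \eqref{eq:weak} holds for bounded, compactly supported data by the
$L_2$-theory. It extends to all data by truncation, since
$L_{p,\ph/\delta}\subset L_{1,\mathrm{loc}}(\cO)$ continuously.

For the gradient we use Krylov's localization. Cover $\cO$ by Whitney cubes
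$Q$, of side $r$ comparable to $\delta$ on $Q$, such that the doubles $2Q$ have
bounded overlap. Take them so small that \eqref{eq:loc} gives the $A_p$
condition for $\ph^p$ on all subcubes of $2Q$. Repeated even reflection extends
$\ph^p|_{2Q}$ to a weight $W\in A_p(\bR^d)$ whose constant is bounded
independently of $Q$. Let $\zeta\in C_0^\infty(2Q)$ equal one on $Q$, with
$|D^k\zeta|\le Nr^{-k}$ for $k\le2$. Then $z=\zeta u$ solves the equation above
with
\[
F^0=\zeta f+u\Delta\zeta+r^{-2}\zeta u,\qquad F=-2u\nabla\zeta,\qquad
\tilde g=\zeta g .
\]
Raising \eqref{eq:Rd} to the power $p$ and summing over $Q$, we find
\[
\nrm{\nabla u}_\bL\le N\big(\nrm{\delta^{-1}u}_\bL+\nrm{\delta f}_\bL
+\nrm g_\bL\big).
\]

\step2 \emph{Necessity.} By Theorems~\ref{thm:main} and~\ref{thm:shift}, it
suffices to deduce \eqref{eq:loc} from $\nrm{\nabla w}_\bL\le N\nrm g_\bL$. Let
$x_0\in\cO$, $\delta_0=\delta(x_0)$ and $y\in B(x_0,\delta_0/4)$. The function
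$\Gamma_t(x-y)-G(t,x,y)$, extended by zero to $t\le0$, is caloric in
$\bR\times B(x_0,\delta_0/2)$. By the strong Markov property it is bounded
there by $N\delta_0^{-d}$. Its gradient is therefore at most
$N\delta_0^{-d-1}$ on $B(x_0,\delta_0/4)$.

Put $B=B(x_0,r)$ and $B'=B(x_0+4re_1,r)$. If $r\le c\delta_0$ with $c=c(d)$
small, the Gaussian term dominates, and
\[
-\partial_{x_1}G(t,x,y)\ge r^{-d-1}/N
\qquad(x\in B',\ y\in B,\ r^2\le t\le2r^2).
\]
Take $T=4r^2$ and $g=(f_n,0,\dots)$ with
$f_n=\ph^{-p'}\one_{B\cap\{1/n<\ph<n\}}$. For $x\in B'$ and $t\ge2r^2$, the
variable $\partial_{x_1}w(t,x)$ is Gaussian with standard deviation at least
$r^{-d}\int f_n\dd y/N$. Since $\nrm{f_n}_{p,\ph}^p=\int f_n\dd y$, letting
$n\to\infty$ gives
\[
\nrm\ph_{L_p(B')}\nrm{1/\ph}_{L_{p'}(B)}\le N|B| .
\]
The same argument applies with $B$ and $B'$ interchanged. Multiply the two
inequalities and use $\nrm\ph_{L_p(B')}\nrm{1/\ph}_{L_{p'}(B')}\ge|B|$. The
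result is \eqref{eq:loc}.

\step3 \emph{Uniqueness.} Let $z$ be the difference of two solutions. For
almost every $\omega$, its extension by zero to $t\le0$ is caloric, hence
smooth, in $(-\infty,T)\times\cO$. Given $\eta\in C_0^\infty((0,T)\times\cO)$,
put $\psi(t)=\int_t^TP_{s-t}\eta(s)\dd s$. As (P) holds for $(p',1/\ph)$,
Theorem~\ref{thm:shift}(iii) shows that
$\psi/\delta\in L_{p'}((0,T);L_{p',1/\ph})$.

Partial sums of a Whitney partition of unity give $\zeta_n\in C_0^\infty(\cO)$
with $|D^k\zeta_n|\le N\delta^{-k}$ for $k\le2$, which are eventually equal to
one on each compact set. Testing the equation with $\zeta_n\psi$, we get
\[
\int_0^T\!\!\int_\cO z\eta\zeta_n\dd x\dd t
=-\int_0^T\!\!\int_\cO\psi\,(2\nabla\zeta_n\cdot\nabla z+z\Delta\zeta_n)
\dd x\dd t .
\]
The last integrand tends to zero pointwise. It is dominated by the integrable
function $N\delta^{-1}|\psi|(|\nabla z|+\delta^{-1}|z|)$. Hence $z=0$.
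\end{proof}

\section{Admissible weights on particular domains}\label{sec:ex}

\noindent Let $d_\cO$ be the inner distance of a domain $\cO$, and let $D$ be
its inner diameter. The domain is \emph{inner uniform} if any two points $x,y$
are joined by a curve of length at most $Nd_\cO(x,y)$ along which
$\min\{d_\cO(x,z),d_\cO(z,y)\}\le N\delta(z)$. Examples are bounded Lipschitz
domains, slit polygons and the snowflake.

If such a domain is unbounded, let $h$ be its harmonic profile, that is, a
positive harmonic function with zero boundary values, and put $\Lambda=0$. If
it is bounded, let $h>0$ be the first Dirichlet eigenfunction and $\Lambda$ its
eigenvalue. Let $\mu=h^2\mathrm dx$, and let $V(x,r)$ be the $\mu$-measure of
the inner ball with centre $x$ and radius $r$. We use the following result of
Gyrya and Saloff-Coste \cite{GS} in the unbounded case, and of Lierl and
Saloff-Coste \cite{LS} in the bounded case. The measure $\mu$ is doubling, and
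$G(t,x,y)$ is bounded above and below by expressions of the form
\begin{equation}\label{eq:GS}
\frac{c_1e^{-\Lambda t}h(x)h(y)}{\sqrt{V(x,\sqrt t)V(y,\sqrt t)}}
\exp\Big(-c_2\frac{d_\cO(x,y)^2}t\Big),\qquad c_1,c_2>0 .
\end{equation}
A conjugation of this kind also underlies \cite{CLW}.

\begin{thm}\label{thm:ball}
Let $\cO$ be inner uniform, let $1<p<\infty$, and let $\ph$ be a weight. Then
\textup{(H)} holds if and only if
\begin{equation}\label{eq:ball}
r\,\Big\|\frac{\ph h}\rho\Big\|_{L_p(B)}\Big\|\frac h\ph\Big\|_{L_{p'}(B)}
\le N\int_Bh^2\dd x
\end{equation}
for all inner balls $B$ of radius $r\le D$. In particular, for $p\ge2$ and
local Muckenhoupt weights, \eqref{eq:S} is equivalent to \eqref{eq:ball}.
\end{thm}

\begin{proof}
The lower bound \eqref{eq:GS} and doubling give
$G(r^2,x,y)\ge h(x)h(y)/(N\mu(B))$ on $B\times B$. Computing the norm of this
rank one operator, we see that (H) implies \eqref{eq:ball}.

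For the converse, let $H_r$ have the kernel
$h(x)h(y)\one_{d_\cO(x,y)<r}/V(x,r)$. Cover $\cO$ by inner balls $B_j$ of
radius $r$ whose doubles have bounded overlap. On $B_j$ we have
$H_rf\le Nh\,\mu(2B_j)^{-1}\int_{2B_j}hf\dd y$. H\"older's inequality and
\eqref{eq:ball} then give $[H_r]\le N/\min\{r,D\}$. By the upper bound
\eqref{eq:GS} and doubling,
$P_t\le Ne^{-\Lambda t}\sum_{n\ge0}2^{-n}H_{2^n\sqrt t}$. Thus
$[P_t]\le Ne^{-\Lambda t}/\min\{\sqrt t,D\}\le Nt^{-1/2}$.
\end{proof}

In all applications of this theorem below, $d_\cO(x,y)\sim|x-y|$. By doubling
we may therefore use Euclidean balls intersected with $\cO$. All weights below
are local Muckenhoupt weights, and $p\ge2$.

We begin with the setting of \cite{CKLL,Cio,KLS,CLW}. Let $\cD$ be the cone
over a connected open set with $C^2$-boundary in the unit sphere, whose closure
is not the whole sphere. Its harmonic profile is homogeneous of some degree
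$\lambda>0$, and $h\sim|x|^{\lambda-1}\delta$. For the planar angle,
$\lambda=\pi/\kappa_0$.

\begin{corollary}\label{cor:cone}
On $\cD$, with $\rho=\delta$ and $\ph^p=|x|^{\theta-\Theta}\delta^{\Theta-d}$,
the estimate \eqref{eq:S} holds if and only if
\[
d-1<\Theta<d-1+2p\qquad\text{and}\qquad p(1-\lambda)<\theta<p(d+\lambda).
\]
With $\rho=|x|$ and $\ph^p=|x|^{\theta-d}$, it holds if and only if
$p(1-\lambda)<\theta<p(d+\lambda)$. For the angle this is \eqref{eq:new}.
\end{corollary}

\begin{proof}
Let $B=B(x,r)\cap\cD$ with $x\in\cD$. If $a>0$ and $b>d-1$, then
\[
\int_B|y|^{a-b}\delta(y)^{b-d}\dd y\sim r^d(|x|+r)^{a-b}(\delta(x)+r)^{b-d}.
\]
This follows from polar coordinates when $r\ge|x|/2$, and from flattening the
boundary when $r<|x|/2$. For all other $(a,b)$ the integral is infinite when
$r>|x|$.

The function $(\ph h/\delta)^p$ is of this form with $a=\theta+p(\lambda-1)$
and $b=\Theta$. So is $(h/\ph)^{p'}$, with
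\[
a=d+p'\Big(\lambda-\frac{\theta-d}p\Big),\qquad
b=d+p'\Big(1-\frac{\Theta-d}p\Big).
\]
The four conditions $a>0$, $b>d-1$ are the stated inequalities. When they hold,
the quotient of the two sides of \eqref{eq:ball} is comparable to
$r/(\delta(x)+r)\le1$.

For $\rho=|x|$, sufficiency follows from the case $\Theta=d$, since
$\delta\le|x|$. Necessity follows from the finiteness of the two norms in
\eqref{eq:ball} near the vertex, by homogeneity.
\end{proof}

Now let $\cO$ be a bounded Lipschitz domain, with surface measure $\sigma$ and
harmonic measure $\omega$ for a fixed pole. For $\xi\in\partial\cO$ put
$\Sigma(\xi,r)=\partial\cO\cap B(\xi,r)$ and
$k_r(\xi)=\omega(\Sigma(\xi,r))/\sigma(\Sigma(\xi,r))$. For $q\ge1$, let
$\gamma(q)$ be the infimum of those $\gamma\ge0$ for which there is $N$ with
\begin{equation}\label{eq:gamma}
r^{1-d}\int_{\Sigma(\xi,r)}k_s^q\dd\sigma\le N\Big(\frac rs\Big)^\gamma
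k_r(\xi)^q,\qquad\xi\in\partial\cO,\ 0<s\le r\le D .
\end{equation}

\begin{corollary}\label{cor:lip}
Let $\cO$ be a bounded Lipschitz domain, $\rho=\delta$ and
$\ph^p=\delta^{\Theta-d}$. Then
\begin{align*}
\eqref{eq:S}\text{ holds}&\iff d-1+\gamma(p)<\Theta<d-1+2p,\\
\eqref{eq:full}\text{ holds}&\iff d-1+\gamma(p)<\Theta<d-1+p .
\end{align*}
Here $\gamma(2)=0$, and $\gamma(p)<(p-2)\min\{1,\frac{d-1}2\}$ for $p>2$. This
bound is the supremum of $\gamma(p)$ over all bounded Lipschitz domains.
\end{corollary}

\begin{proof}
We use the following classical facts, see \cite{Dah,Ken}. The measure $\omega$
is doubling, and $\mathrm d\omega/\mathrm d\sigma$ satisfies a reverse H\"older
inequality with some exponent $q_0>2$. In particular $\gamma(q)=0$ for
$q\le q_0$. Near the boundary the Green function with fixed pole is comparable
to $\delta(x)k_{\delta(x)}(\xi)$ if $|x-\xi|\le N\delta(x)$, and it satisfies
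Carleson's estimate and the boundary Harnack principle. Integrating
\eqref{eq:GS} in $t$ shows that $h$ is comparable to this Green function near
the boundary.

Condition \eqref{eq:ball} is automatic on balls $B(x,r)$ with
$r\le\delta(x)/2$. By doubling and a covering argument, it remains to consider
small balls $B=B(\xi,r)\cap\cO$ with $\xi\in\partial\cO$. In Lipschitz
coordinates, the integral $Y(b,q):=\int_B\delta^b(h/\delta)^q\dd x$ is bounded
above and below by multiples of
\[
\int_0^{Cr}s^b\int_{\Sigma(\xi,Cr)}k_s^q\dd\sigma\dd s,
\]
with different constants $C>0$. By doubling and Jensen's inequality, we always
have $Y(b,q)\ge r^{d+b}k_r(\xi)^q/N$. Consider the reverse inequality
\begin{equation}\label{eq:Y}
Y(b,q)\le Nr^{d+b}k_r(\xi)^q\qquad\text{for all }\xi,r.
\end{equation}
By \eqref{eq:gamma} it holds if $b+1>\gamma(q)$. Conversely, restricting the
integral to one dyadic interval of $s$ shows that \eqref{eq:Y} implies
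\eqref{eq:gamma} with $\gamma=b+1$. Jensen's inequality excludes $b+1<0$, so
\eqref{eq:Y} implies $b+1\ge\gamma(q)$.

In particular $\mu(B)=Y(2,2)\sim r^{d+2}k_r(\xi)^2$. The left hand side of
\eqref{eq:ball} equals
\[
r\,Y(\Theta-d,p)^{1/p}\,Y(b',p')^{1/p'},\qquad
b'=p'\Big(1-\frac{\Theta-d}p\Big).
\]
Inserting the two lower bounds gives a quantity comparable to $\mu(B)$. Hence
\eqref{eq:ball} holds if and only if both factors satisfy \eqref{eq:Y}. Since
$p'\le2$, we have $\gamma(p')=0$. So the set of admissible $\Theta$ contains
$(d-1+\gamma(p),d-1+2p)$ and is contained in its closure. It is open by
Theorem~\ref{thm:shift}(i). This proves the first equivalence, and the second
follows from Theorems~\ref{thm:shift}(ii) and~\ref{thm:sob}.

On $\Sigma(\xi,r)$ we have $k_s\le N(r/s)^\alpha k_r(\xi)$. This holds with
$\alpha=1$ by Carleson's estimate, and with $\alpha=(d-1)/2$ by the reverse
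H\"older inequality with exponent $2$. Taking $2<q_0\le p$, we obtain
$\gamma(p)\le(p-q_0)\alpha<(p-2)\alpha$.

For sharpness, note that \eqref{eq:ball} forces
$\delta^{\Theta-d}(h/\delta)^p$ to be integrable. If $d=2$ and $\cO$ is a
polygon with an angle $\kappa_0$, this requires $\Theta>p(1-\pi/\kappa_0)$. The
bound tends to $p/2$ as $\kappa_0\to2\pi$. If $d\ge3$, let $\cO$ agree near the
origin with $\cD\times\bR^{d-3}$, where $\cD\subset\bR^3$ is the complement of
a thin closed circular cone. By the boundary Harnack principle, integrability
requires $\Theta>d-3+p(1-\lambda)$, and $\lambda\to0$ as the cone shrinks to a
ray.
\end{proof}

For $\Theta=d$, these universal bounds give the exponents $p\le4$ ($d=2$) and
$p\le3$ ($d\ge3$) of \cite{JK,CKLL13}.

Our last application concerns domains on which \eqref{eq:GS} is not available.
It relies on Theorem~\ref{thm:shift}: the Poisson equation is conformally
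invariant, although the heat equation is not. The link between the Dirichlet
problem, B\'ekoll\'e--Bonami weights \cite{BB} and Brennan's conjecture is due
to Hedenmalm \cite{Hed}.

Let $\cS$ be the class of normalized univalent functions on the unit disc
$\bD$. Let $\beta(t)$ be the infimum of those $\beta\ge0$ for which
\[
\sup_{f\in\cS}\int_0^{2\pi}|f'(re^{i\vartheta})|^t\dd\vartheta
=O((1-r)^{-\beta}),\qquad r\to1 .
\]
This is the universal integral means spectrum; for its equivalent definitions,
see \cite{Ber}. It is convex, $\beta(0)=0$, and $\beta(t)=3t-1$ for $t\ge2/5$
\cite{FM}. Brennan's conjecture is the equality $\beta(-2)=1$, proved in the
preprint \cite{OAI}. Only part (iii) below uses it.

\begin{corollary}\label{cor:sc}
Let $F\colon\bD\to\cO$ be a conformal bijection, $\rho=\delta$ and
$\ph^p=\delta^{\Theta-2}$. Define
$\psi^p=(1-|z|)^{\Theta-2}|F'(z)|^{\Theta-p}$.
\begin{itemize}
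\item[(i)] The estimate \eqref{eq:full} holds on $\cO$ if and only if
\begin{equation}\label{eq:BB}
\nrm\psi_{L_p(B)}\nrm{1/\psi}_{L_{p'}(B)}\le Nr^2
\quad\text{for }B=B(\xi,r)\cap\bD,\ |\xi|=1,\ r\le2 .
\end{equation}
These $\Theta$ form an interval $(\Theta_-,\Theta_+)$ containing $p$, and
\eqref{eq:S} holds if and only if $\Theta_-<\Theta<\Theta_++p$.
\item[(ii)] Condition \eqref{eq:BB} holds for every $F$ if
\[
\beta(\Theta-p)<\Theta-1\qquad\text{and}\qquad
\beta\Big(\frac{p-\Theta}{p-1}\Big)<\frac{p+1-\Theta}{p-1}.
\]
\item[(iii)] Given $\beta(-2)=1$, every such domain satisfies
\[
\Theta_-\le\max\Big\{\frac p2,\frac{p+2}3\Big\},\qquad\Theta_+\ge p+\frac23 .
\]
For $p\ge4$ the first bound is attained by the slit plane. The unweighted case
$\Theta=2$ of \eqref{eq:S} and \eqref{eq:full} holds on all simply connected
domains $\cO\subsetneq\bR^2$ if and only if $p<4$.
\end{itemize}
\end{corollary}

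\begin{proof}
(i) Put $\delta_0=1-|z|$. Koebe's theorem gives $\delta\circ F\sim\delta_0|F'|$,
and $(\cG_\cO f)\circ F=\cG_\bD(|F'|^2f\circ F)$. A change of variables shows
that (P) for $\ph$ on $\cO$ is equivalent to (P) for $\psi$ on $\bD$. By the
distortion theorem, $\psi$ is comparable to a constant on each ball
$B(z,\delta_0(z)/2)$. On the disc $h\sim\delta_0$. So, by
Theorems~\ref{thm:shift}(ii) and~\ref{thm:ball}, (P) is equivalent to the two
conditions
\[
\nrm\psi_{L_p(B)}\nrm{\delta_0/\psi}_{L_{p'}(B)}\le Nr^3,\qquad
\nrm{\delta_0\psi}_{L_p(B)}\nrm{1/\psi}_{L_{p'}(B)}\le Nr^3
\]
on the sets $B$ in \eqref{eq:BB}. Both follow from \eqref{eq:BB}, since
$\delta_0\le r$ on $B$. Conversely their product gives \eqref{eq:BB}, because
$\nrm{\delta_0\psi}_{L_p(B)}\nrm{\delta_0/\psi}_{L_{p'}(B)}\ge
\int_B\delta_0^2\sim r^4$. For $\Theta=p$ we have $\psi^p=\delta_0^{p-2}$, which
satisfies \eqref{eq:BB}. Now apply Theorems~\ref{thm:main}, \ref{thm:shift}
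and~\ref{thm:sob}.

(ii) Let $a=(1-r/2)\xi$ and $m(z)=(z+a)/(1+\bar az)$, and let $f\in\cS$ be the
normalization of $F\circ m$. On $m^{-1}(B)$ we have $|m'|\sim r$,
$\delta_0\circ m\sim r\delta_0$ and $|F'\circ m|\sim|F'(a)||f'|$. If
$b+1>\beta(t)$, it follows that
\[
\int_B\delta_0^b|F'|^t\le Nr^{2+b}|F'(a)|^t\int_\bD\delta_0^b|f'|^t
\le Nr^{2+b}|F'(a)|^t .
\]
Apply this to $\psi^p$ and to $\psi^{-p'}$.

(iii) Convexity, the values of $\beta$ quoted above, and the distortion bound
$|f'|\ge\delta_0/8$ give
\[
\beta(t)\le\max\{|t|/2,\,-t-1,\,3t-1\}.
\]
With this bound, both inequalities in (ii) hold for
$\max\{p/2,(p+2)/3\}<\Theta<p+2/3$. This interval contains $2$ when $p<4$. For
the Koebe function, $|F'(z)|\sim|1+z|$ near $-1$, so $\psi^p$ is not integrable
if $\Theta\le p/2$. Hence $\Theta_-\ge p/2$ for the slit plane, which excludes
$\Theta=2$ when $p\ge4$.
\end{proof}

\end{document}
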